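\documentclass{amsart}
\usepackage{amsfonts, amsmath, amssymb}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Cov}{Cov}

\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}

\begin{document}

\title{Deep holes, short dual vectors and covering maxima}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The covering radius $\mu$ of a lattice and the second moment $M$ of its
Voronoi cell satisfy $\mu^2\leq 3M$, with equality only for rectangular
lattices. We prove an inverse theorem for this inequality that is uniform in
the dimension and has the optimal exponent. If $\mu^2$ is close to $3M$, then
reduction modulo the lattice is close to coordinatewise rounding along nearly
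orthogonal vectors of the dual lattice. If the dual lattice has no short
vectors, the constant $3$ can be replaced by $2+o(1)$.

It follows that a stable lattice whose dual has no nonzero vector shorter
than $5$ satisfies $\mu^2\leq 0.247\,n$. In particular, for totally real
fields of root discriminant at most $n/25$, the bound of Minkowski's
conjecture holds with $0.497^n$ in place of $2^{-n}$.

We also obtain partial results on the conjecture of Dutour Sikiri\'c about
the densest covering maxima, and we show that his retraction of the Erdahl
cone is not continuous.
\end{abstract}

\maketitle

\section{Introduction}

Let $L\subset\RR^n$ be a lattice, $\det L$ its covolume and $V$ its Voronoi
cell. The {\em covering radius} $\mu=\mu(L)$ is the largest radius of an
empty sphere, and the center of such a sphere is a {\em deep hole}. The
{\em second moment} is $M=M(L)=\EE\Vert X\Vert^2$, where $X$ is uniform on
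$V$. We write $\lambda^*=\lambda^*(L)$ for the length of a shortest nonzero
vector of the dual lattice $L^*$. A lattice is {\em stable} if $\det L=1$ and
all its sublattices have covolume at least $1$. A {\em covering maximum} is a
local maximum of the covering density $\Theta$.

In \cite{DSV} covering maxima are characterized by perfection and eutaxy, and
the lattices $LD_n$ of \cite{Du} are shown to be covering maxima. In
\cite{DS} the seven dimensional perfect Delaunay polytopes are classified,
and it is conjectured that $LD_n$ is the densest covering maximum for every
$n\geq 6$. The motivation is Minkowski's conjecture on products of
inhomogeneous linear forms. By \cite{SW}, that conjecture follows from the
bound $\mu^2\leq n/4$ for stable lattices, and only covering maxima have to
be examined.

In high dimension these questions have been approached through the second
moment. The bound $\mu^2\leq 4M$ of \cite{GMR} was improved to
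\begin{equation}\label{AM}
\mu^2\leq 3M
\end{equation}
by Magazinov \cite{Ma}, as conjectured in \cite{HLR}. The inequality is also
due to Autissier, see \cite{Mi}. In \cite{RS} the second moment of stable
lattices is bounded in terms of isotropic constants. Combining this with
\eqref{AM} and with the bound of Kipp and Milman \cite{KM} gives
$\mu^2\leq 0.353\,n$ for stable lattices.

It is proved in \cite{Ma} that equality in \eqref{AM} forces $V$ to be a
rectangular box. This does not describe the lattices that matter for the
conjecture of \cite{DS}, because the {\em defect}
\[
\delta=3M-\mu^2
\]
can be tiny when $L$ has no rectangular factor at all. For the root lattice
$\mathsf{D}_n$ it equals $3/(2n+2)$. Our main result says that the
rectangular structure is nevertheless always present in the dual lattice.

Let $s(x)\in V$ be the difference between $x$ and its nearest lattice point.
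For $t\in\RR$ let $\langle t\rangle$ be the difference between $t$ and its
nearest integer.

\begin{theorem}\label{Inverse}
There is an absolute constant $C$ with the following property. For every
lattice $L$ and every deep hole $c$ there is a finite set $\Xi\subset L^*$ of
primitive, pairwise non-collinear vectors for which each of the following
quantities is at most $C\sqrt{\delta M}$:
\begin{enumerate}
\item[(i)] $\displaystyle M-\sum_{\xi\in\Xi}\frac{1}{12\Vert\xi\Vert^2}$
\quad and\quad
$\displaystyle \EE\,\Big\Vert X-\sum_{\xi\in\Xi}
\langle \xi\cdot X\rangle\frac{\xi}{\Vert\xi\Vert^2}\Big\Vert^2$,
\item[(ii)] $\displaystyle \sum_{\xi\in\Xi}
\frac{\PP(|\xi\cdot X|>1/2)}{\Vert\xi\Vert^2}$,
\item[(iii)] $\displaystyle \sum_{\xi\neq\xi'\in\Xi}
\frac{(\xi\cdot\xi')^2}{\Vert\xi\Vert^2\Vert\xi'\Vert^4}$,
\item[(iv)] $\displaystyle \sum_{\xi\in\Xi}
\frac{1+\cos(2\pi\,\xi\cdot c)}{\Vert\xi\Vert^2}$.
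\end{enumerate}
The order $\sqrt{\delta M}$ is best possible.
\end{theorem}
\proof See Section \ref{SecInverse}. \qed

Suppose that $\delta$ is small compared with $M$. By (i), the map $s$ is
close to rounding the coordinates $\xi\cdot x$ separately. By (ii), $V$
nearly lies in the slabs $|\xi\cdot x|\leq 1/2$. By (iii), these slabs are
nearly orthogonal. By (iv), the deep hole lies near their walls, modulo $L$.

In the other direction, \eqref{AM} improves as soon as the product
$\mu\lambda^*$ exceeds its value $\sqrt{n}/2$ for $\ZZ^n$:

\begin{theorem}\label{NoShort}
Let $L$ be a lattice of dimension $n$.

(i) If $0<\eta\leq 1$ and $4(\mu\lambda^*)^2\geq(1+\eta)n$, then
$\mu^2\leq(3-c_0\eta^2)M$, where $c_0>0$ is an absolute constant.

(ii) For every $t>0$ we have
$\mu^2\leq 2M\big(1+e^{-2\pi^2t(\lambda^*)^2}\big)+nt$.
\end{theorem}
\proof See Section \ref{SecInverse} for (i) and Section \ref{SecRounding}
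for (ii). \qed

Thus $\mu^2\leq(2+o(1))M$ when $M(\lambda^*)^2/n\to\infty$. This gain is
enough to pass below the value $n/4$ proposed in \cite{SW}:

\begin{theorem}\label{Stable}
(i) A stable lattice with $\lambda^*\geq 5$ satisfies $\mu^2\leq 0.247\,n$.

(ii) Let $\det L=1$, and suppose that $|\xi_1\cdots\xi_n|\geq(25/n)^{n/2}$
for all nonzero $\xi\in L^*$. Then every translate of $L$ contains a point
$x$ with $|x_1\cdots x_n|\leq 0.497^n$.

(iii) A totally real field of degree $n$ and discriminant $D\leq(n/25)^n$ has
Euclidean minimum at most $0.497^n\sqrt{D}$.
\end{theorem}
\proof See Section \ref{SecStable}. \qed

Part (iii) applies to all fields of large degree in a totally real class
field tower, such as those of \cite{Mar}. For covering maxima we obtain the
following.

\begin{theorem}\label{Maxima}
(i) For $n\geq 630$, a stable covering maximum with $\lambda^*\geq 5$ is less
dense than $LD_n$.

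(ii) Assume that the cube has the largest isotropic constant among centrally
symmetric convex bodies, in every dimension. Then there are absolute
constants $C$ and $n_0$ such that, for $n\geq n_0$, every covering maximum
with
\[
4(\mu\lambda^*)^2> n+C\sqrt{n}\log n
\]
is less dense than $LD_n$.
\end{theorem}
\proof See Section \ref{SecMaxima}. \qed

These results fall short of the conjecture of \cite{DS} and of Minkowski's
conjecture in full. They do not cover lattices with short dual vectors, and
$LD_n$ is one of those. Theorem \ref{Maxima}.(ii) depends on the unproved
hypothesis stated in it, while all the other theorems are unconditional.

In Section \ref{SecFourier} we express the Fourier coefficients of $s$
through the one dimensional marginals of $V$. In Section \ref{SecRounding} we
prove a family of inequalities that contains \eqref{AM}. Section
\ref{SecMarginal} describes the marginals for which they can be nearly tight,
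and Section \ref{SecInverse} deduces the inverse theorem. Sections
\ref{SecStable} and \ref{SecMaxima} contain the applications. Section
\ref{SecRetract}, which is independent of the rest, disproves the second
conjecture of \cite{DS}.

Throughout, $C$ denotes an absolute constant whose value may change from line
to line, and the constants in $O(\cdot)$ are absolute.

\section{Voronoi cells and dual vectors}\label{SecFourier}

We regard $s$ as a function on the torus $\RR^n/L$ with its uniform
probability measure. It is defined almost everywhere, has mean zero, and has
the same law as $X$. For $\xi\in L^*$ put
\[
\widehat{s}(\xi)=\EE\big[Xe^{-2\pi i\,\xi\cdot X}\big],\qquad
\nu(\xi)=\Vert\widehat{s}(\xi)\Vert^2.
\]
Sums over $\xi$ with no other indication run over $L^*\setminus\{0\}$. By
Parseval's identity, $\sum_\xi\nu(\xi)=M$.

Fix $\xi\neq 0$ and let $Z=\xi\cdot X$. These marginals are also used in
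\cite{Mi}. The variable $Z$ is bounded and has an even log-concave density
$p$. Since $Z$ is uniform modulo $1$, we have $p(0)\leq 1$.

We take $p$ right continuous on $[0,\infty)$. As $p$ is unimodal,
Khintchine's representation gives $Z=aU$ in law. Here $U$ is uniform on
$[-1,1]$, and $a>0$ is independent of $U$ with law $-2t\,dp(t)$. In
particular $p(0)=\EE\,\frac{1}{2a}$. Define
\[
\phi_\xi(\sigma)=\EE\cos(2\pi\sigma Z)
=\EE\,\frac{\sin(2\pi\sigma a)}{2\pi\sigma a},
\qquad w(\xi)=\EE\cos(2\pi a).
\]
Uniformity modulo $1$ gives $\phi_\xi(1)=0$. Therefore
\begin{equation}\label{Phi}
\EE\,\frac{\sin(2\pi a)}{a}=0
\qquad\mbox{and}\qquad
\sigma\phi_\xi(\sigma)=-\int_\sigma^1\EE\cos(2\pi ua)\,du.
\end{equation}

\begin{lemma}\label{Coeff}
For $\xi\neq 0$ we have
\[
\widehat{s}(\xi)=\frac{i\,w(\xi)}{2\pi\Vert\xi\Vert^2}\,\xi
\qquad\mbox{and}\qquad
\nu(\xi)=\frac{w(\xi)^2}{4\pi^2\Vert\xi\Vert^2}.
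\]
\end{lemma}
\proof The function $2s$ is the gradient of the periodic Lipschitz function
$\dist(x,L)^2$, so $\widehat{s}(\xi)$ is a multiple of $\xi$. Moreover
\[
\xi\cdot\widehat{s}(\xi)=-i\,\EE[Z\sin(2\pi Z)]=\frac{i}{2\pi}\phi_\xi'(1),
\]
and $\phi_\xi'(1)=w(\xi)$ by \eqref{Phi}. \qed

\section{A rounding inequality}\label{SecRounding}

Fix a deep hole $c$ and put $\gamma(\xi)=\cos(2\pi\,\xi\cdot c)$. As in
\cite{GMR,Ma}, we bound $\mu$ by averaging over the torus. The difference is
that our average depends on a free vector $v$.

\begin{proposition}\label{Round}
For every $v\in\RR^n$,
\[
\mu^2\leq 2M+\Vert v\Vert^2
-2\sum_\xi\nu(\xi)\cos\big(2\pi\,\xi\cdot(c+v)\big).
\]
\end{proposition}
\proof Let $t=c+v$. For almost every $x$ the point $N=t+s(x)-s(x+t)$ lies in
$L$. Hence
\[
\mu^2\leq\Vert N-c\Vert^2=\Vert v+s(x)-s(x+t)\Vert^2.
\]
We average over $x$. The difference $s(x)-s(x+t)$ has mean zero, and by
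Parseval's identity its mean square is
$2\sum_\xi\nu(\xi)(1-\cos(2\pi\,\xi\cdot t))$. \qed

\medskip
{\bf Proof of Theorem \ref{NoShort}.(ii)}: Average Proposition \ref{Round}
over a centered Gaussian vector $v$ of covariance $tI_n$. The cosine averages
to $\gamma(\xi)e^{-2\pi^2t\Vert\xi\Vert^2}$, and $\sum_\xi\nu(\xi)=M$. \qed

\medskip
Averaging instead over $v=\sigma X$ gives
\begin{equation}\label{Family}
\sum_\xi\nu(\xi)\big(1-\sigma^2+2\gamma(\xi)\phi_\xi(\sigma)\big)\leq\delta
\qquad\mbox{for }0\leq\sigma\leq 1.
\end{equation}
For $\sigma=1$ this is \eqref{AM}. For $L=\ZZ$ it is an equality for all
$\sigma\in[0,1]$. We use it in two ways: near $\sigma=1$, and integrated over
the whole interval.

Let $\epsilon(\xi)=\pm1$ be the sign of $\gamma(\xi)$, with $\epsilon(\xi)=1$
when $\gamma(\xi)=0$. Put
\[
\theta(\xi)=1-\epsilon(\xi)w(\xi)\geq 1-|w(\xi)|.
\]

\begin{lemma}\label{Pin}
If $\delta\leq M$, then
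\[
\sum_\xi\nu(\xi)\big(1-|\gamma(\xi)|\big)\leq 2\sqrt{\delta M}
\qquad\mbox{and}\qquad
\sum_\xi\nu(\xi)\theta(\xi)\leq 60\sqrt{\delta M}.
\]
\end{lemma}
\proof Take $\sigma=1-h$ with $0<h\leq1$ and multiply \eqref{Family} by
$\sigma$. Using \eqref{Phi} and $\sigma(1-\sigma^2)\geq 2h-3h^2$, we get
\[
\sum_\xi\nu(\xi)A(\xi)\leq\frac{\delta}{2h}+\frac{3hM}{2},
\quad\mbox{where}\quad
A(\xi)=\frac1h\int_{1-h}^1\EE\big[1-\gamma(\xi)\cos(2\pi ua)\big]du.
\]
Clearly $1-|\gamma(\xi)|\leq A(\xi)$. We claim that
$\theta(\xi)\leq 30A(\xi)$.

The identity $\sin x=2\cos t\,\sin(x-t)-\sin(x-2t)$ gives
\[
\sin^2x\leq 5\big(\sin^2(x-t)+\sin^2(x-2t)\big).
\]
Averaging over $t\in[0,\ell/2]$ yields
\[
\sin^2x\leq\frac{15}{\ell}\int_0^\ell\sin^2(x-t)\,dt
\qquad\mbox{for all }x\in\RR,\ \ell>0.
\]
Now $1-\epsilon\cos(2\pi ua)=2\sin^2(\pi ua+b)$ with $b\in\{0,\pi/2\}$. So
the value of this function at $u=1$ is at most $15$ times its mean over
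$[1-h,1]$. The claim follows, because $1-\epsilon z\leq 2(1-\gamma z)$ for
$|z|\leq1$.

Finally take $h=\sqrt{\delta/M}$, or let $h\to0$ if $\delta=0$. \qed

\begin{lemma}\label{FirstMode}
Let $K(a)=\dfrac{\sin(2\pi a)}{\pi a(1-4a^2)}$, extended by continuity. Then
\[
-\sum_\xi\nu(\xi)\gamma(\xi)\,\EE K(a)\geq\frac{6}{\pi^2}M-\delta.
\]
\end{lemma}
\proof Multiply \eqref{Family} by $\pi\sigma\sin(\pi\sigma)\geq0$ and
integrate over $[0,1]$. The three integrals needed are
\begin{gather*}
\int_0^1\pi\sigma\sin(\pi\sigma)\,d\sigma=1,\qquad
\int_0^1\pi\sigma(1-\sigma^2)\sin(\pi\sigma)\,d\sigma=\frac{6}{\pi^2},\\
\int_0^1\frac{\sin(2\pi\sigma a)}{a}\sin(\pi\sigma)\,d\sigma=K(a). \qed
\end{gather*}

\section{Marginals of the Voronoi cell}\label{SecMarginal}

In this section $\xi\neq0$ is fixed and is omitted from the notation. If
$\theta$ is small, then $a$ is usually close to $\frac12\ZZ$. Log-concavity
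forces it to be close to a single point of that set.

\begin{lemma}\label{Single}
There is an integer $k\geq1$ with $(-1)^k=\epsilon$ such that
\[
\EE\min\big(1,(a-k/2)^2\big)\leq 32\,\theta.
\]
\end{lemma}
\proof We may assume $\theta<1/32$. Let
$\Lambda=\{k/2: k\in\ZZ_{\geq0},\ (-1)^k=\epsilon\}$. Since
$1-\epsilon\cos(2\pi a)\geq 8\dist(a,\Lambda)^2$, we have
\[
\EE\dist(a,\Lambda)^2\leq\theta/8
\qquad\mbox{and}\qquad
\beta:=\PP\big(\dist(a,\Lambda)\geq 1/4\big)\leq 2\theta.
\]
For $x\in\Lambda$ put
\[
I_x=(x-\tfrac14,x+\tfrac14]\cap(0,\infty),\qquad J_x=(x+\tfrac14,x+\tfrac34].
\]
The $J_x$ are disjoint and $\sum_x\PP(a\in J_x)\leq\beta$. Let
$p_1\geq p_2\geq p_3$ be the values of $p$ at $\max(0,x-\frac14)$,
$x+\frac14$ and $x+\frac34$. Log-concavity gives $p_1p_3\leq p_2^2$.

Call $x$ {\em steep} if $p_2\leq p_1/2$. Steep points exist because $p$ has
compact support. Let $x_0$ be the smallest one. By log-concavity, all larger
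points of $\Lambda$ are steep.

If $x$ is not steep, then $p_2-p_3\geq p_2(1-p_2/p_1)\geq(p_1-p_2)/2$. Since
$a$ has law $-2t\,dp(t)$,
\[
\PP(a\in I_x)\leq 2(x+\tfrac14)(p_1-p_2)\leq 2\,\PP(a\in J_x).
\]
If $x$ is steep, then $p_3\leq p_2/2$. So $\PP(a\in J_x)\geq(x+\frac14)p_2$,
and
\[
\PP(a\in I_{x+1})\leq 2(x+\tfrac54)p_3\leq 5\,\PP(a\in J_x).
\]
Summing, we find $\PP(a\notin I_{x_0})\leq\beta+2\beta+5\beta\leq16\theta$.

If $x_0=0$, then $p(0)=\EE\,\frac1{2a}\geq 2(1-16\theta)>1$, which is
impossible. So $k=2x_0$ is positive, and the expectation in the statement is
at most $\theta/8+16\theta$. \qed

\medskip
We fix such an integer $k=k(\xi)$ for each $\xi$, with $k(-\xi)=k(\xi)$.

\begin{lemma}\label{Kernel}
We have $\EE K(a)=1+O(\theta)$ if $k=1$, and $\EE K(a)=O(\theta)$ if
$k\geq2$.
\end{lemma}
\proof Let $S(a)=\sin(2\pi a)/a$, so that $\EE S(a)=0$ by \eqref{Phi}. The
functions $K$ and $S$ are smooth and bounded. Also $K=mS$, where
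$m(a)=1/(\pi(1-4a^2))$.

For $k\geq2$, both factors of $K-m(k/2)S=(m-m(k/2))S$ vanish at $k/2$, and
both have bounded derivative on $[3/4,\infty)$. So this function is
$O(\min(1,(a-k/2)^2))$, uniformly in $k$.

For $k=1$, we have $K(1/2)=1$ and $S$ has a simple zero at $1/2$. So
$K-1-bS=O(\min(1,(a-1/2)^2))$ for a suitable absolute constant $b$.

In both cases Lemma \ref{Single} concludes. \qed

\begin{lemma}\label{Tail}
Let $q=\PP(|Z|>1/2)$ and $R=Z-\langle Z\rangle$. If $q\leq1/2$, then
$\EE R^2\leq Cq$.
\end{lemma}
\proof The function $t\mapsto\PP(|Z|>t)$ is log-concave on $[0,\infty)$ and
equals $1$ at $0$. Hence $\PP(|Z|>j-\frac12)\leq q^{2j-1}$ for $j\geq1$, and
$\EE R^2\leq\sum_{j\geq1}(2j-1)q^{2j-1}$. \qed

\section{Lattices with small defect}\label{SecInverse}

{\bf Proof of Theorem \ref{Inverse}}: If $\delta>M$, take $\Xi=\emptyset$.
Assume now $\delta\leq M$. Put $\theta_0=10^{-4}$, and let $\Xi$ contain one
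vector from each pair $\pm\xi$ with $k(\xi)=1$ and $\theta(\xi)\leq\theta_0$.

\smallskip
{\em Step 1: the elements of $\Xi$.}
Let $\xi\in\Xi$ and $d=a-1/2$. Then $\epsilon(\xi)=-1$ and
$w(\xi)\leq-1+\theta_0$. By Lemma \ref{Single},
\begin{equation}\label{dTail}
\PP(|d|>1/4)\leq 512\,\theta(\xi).
\end{equation}
Thus $p(0)\geq\frac23(1-512\theta_0)>\frac12$. If $\xi=j\xi'$ with
$\xi'\in L^*$ and $j\geq2$, then $p(0)\leq1/j$. Therefore $\xi$ is primitive,
and the elements of $\Xi$ are pairwise non-collinear.

Next,
\begin{equation}\label{qBound}
q(\xi):=\PP(|Z|>1/2)=\EE\Big(1-\frac{1}{2a}\Big)_+\leq\EE\min(1,2|d|).
\end{equation}
The right side is at most $2\sqrt{32\theta_0}<1/2$. By Lemma \ref{Tail},
$\EE(\xi\cdot X)^2$ is bounded on $\Xi$, so $\Xi$ is finite.

Finally $\nu(\xi)\geq1/(16\pi^2\Vert\xi\Vert^2)$ and
$1+\gamma(\xi)=1-|\gamma(\xi)|$ on $\Xi$. So Lemma \ref{Pin} gives (iv).

\smallskip
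{\em Step 2: the set $\Xi$ is large.}
By Lemma \ref{Kernel}, $-\gamma(\xi)\,\EE K(a)\leq 1+C\theta(\xi)$ for all
$\xi$. If $\xi\notin\pm\Xi$, then $k(\xi)\geq2$ or $\theta(\xi)>\theta_0$,
and the same quantity is at most $C\theta(\xi)$. Lemmas \ref{Coeff},
\ref{Pin} and \ref{FirstMode} now give
\[
\frac{6}{\pi^2}M-C\sqrt{\delta M}\leq 2\sum_{\xi\in\Xi}\nu(\xi)
\leq\sum_{\xi\in\Xi}\frac{1}{2\pi^2\Vert\xi\Vert^2}.
\]
Multiplying by $\pi^2/6$ gives the first bound in (i).

\smallskip
{\em Step 3: the multiples of $\xi$.}
For $\xi\in\Xi$ and $j\geq1$ put $\rho_j=\EE\cos(2\pi jd)$, so that
$w(j\xi)=(-1)^j\rho_j$. Define
\[
e(\xi)=\sum_{j\geq1}\frac{1-\rho_j}{j^2}.
\]
We claim that
\begin{equation}\label{eSum}
\sum_{\xi\in\Xi}\frac{e(\xi)}{\Vert\xi\Vert^2}\leq C\sqrt{\delta M}.
\end{equation}
Let $J\in\{2,3,\dots,\infty\}$ be the first index with $\rho_J<1/2$. The
sequence $\sqrt{1-\rho_j}=(2\,\EE\sin^2(\pi jd))^{1/2}$ is subadditive. So if
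$J$ is finite, then $(1-\rho_j)+(1-\rho_{J-j})\geq1/4$ for $1\leq j<J$. It
follows that
\[
\sum_{j<J}\frac{1-\rho_j}{j^2}\geq\frac{J-1}{8J^2}\geq\frac{1}{16J},
\qquad\mbox{while}\qquad
\sum_{j\geq J}\frac{1-\rho_j}{j^2}\leq\frac4J.
\]
Whether or not $J$ is finite, we obtain
\[
e(\xi)\leq 65\sum_{j<J}\frac{1-\rho_j}{j^2}
\leq 260\sum_{j\geq1}\frac{\rho_j^2(1-|\rho_j|)}{j^2}
\leq C\Vert\xi\Vert^2\sum_{j\geq1}\nu(j\xi)\theta(j\xi).
\]
The vectors $j\xi$ with $\xi\in\Xi$ and $j\geq1$ are distinct, so
\eqref{eSum} follows from Lemma \ref{Pin}.

\smallskip
{\em Step 4: conclusion.}
The $j$-th Fourier coefficient of $t\mapsto\langle t\rangle$ is
$i(-1)^j/(2\pi j)$ for $j\neq0$. Hence the functions
$F_\xi(x)=\langle\xi\cdot x\rangle\,\xi/\Vert\xi\Vert^2$, for $\xi\in\Xi$,
are orthogonal in $L^2(\RR^n/L)$, and $F_\xi$ has mean square
$1/(12\Vert\xi\Vert^2)$. By Lemma \ref{Coeff}, the inner product of $s$ with
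$F_\xi$ is $\sum_{j\geq1}\rho_j/(2\pi^2j^2\Vert\xi\Vert^2)$. Therefore
\[
\EE\,\Big\Vert X-\sum_{\xi\in\Xi}F_\xi(X)\Big\Vert^2
=M-\sum_{\xi\in\Xi}\frac{1}{12\Vert\xi\Vert^2}
+\sum_{\xi\in\Xi}\frac{e(\xi)}{\pi^2\Vert\xi\Vert^2}.
\]
Step 2 and \eqref{eSum} complete the proof of (i).

For $|d|\leq1$ we have
$\sum_{j\geq1}(1-\cos(2\pi jd))/j^2=\pi^2|d|(1-|d|)$. Also
$\theta(\xi)=1-\rho_1\leq e(\xi)$. Together with \eqref{dTail} and
\eqref{qBound}, this gives $q(\xi)\leq Ce(\xi)$. So (ii) follows from
\eqref{eSum}.

Let $\xi'\in\Xi\setminus\{\xi\}$. The Fourier coefficient at $\xi'$ of the
function $\xi\cdot s(x)-\langle\xi\cdot x\rangle$ is
$\xi\cdot\widehat{s}(\xi')$. Its modulus is at least
$|\xi\cdot\xi'|/(4\pi\Vert\xi'\Vert^2)$. By Bessel's inequality and Lemma
\ref{Tail},
\[
\sum_{\xi'\in\Xi\setminus\{\xi\}}\frac{(\xi\cdot\xi')^2}{\Vert\xi'\Vert^4}
\leq Cq(\xi).
\]
Dividing by $\Vert\xi\Vert^2$ and summing over $\Xi$, we deduce (iii) from
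(ii).

\smallskip
{\em Step 5: optimality.}
Take $L=\mathsf{D}_n$ with $n$ large. Then $\mu^2=n/4$ and
$M=n/12+1/(2n+2)$, see \cite{CS}. So $\sqrt{\delta M}$ is bounded, while
$\delta/M\to0$.

The nearest lattice point is found by rounding all coordinates and, if the
sum is odd, rounding the worst coordinate the other way. Hence
$q(\pm e_i)=1/(2n)$. Every other nonzero dual vector has
$\Vert\xi\Vert^2\geq2$. Since $\Cov(X)$ is scalar, such a vector has
$\EE Z^2\geq1/6$. As $\EE\langle Z\rangle^2=1/12$, Lemma \ref{Tail} bounds
$q(\xi)$ below by an absolute positive constant. Thus $q(\xi)\geq1/(2n)$ for
all $\xi\neq0$.

Now let $\Xi$ be any set for which the first quantity in (i) is at most
$M/2$. Then $\sum_{\xi\in\Xi}\Vert\xi\Vert^{-2}\geq6M$, so the quantity in
(ii) is at least $1/4$. \qed

\medskip
{\bf Proof of Theorem \ref{NoShort}.(i)}: Suppose that $\delta<c_0\eta^2M$,
where $c_0$ is small. Take $\Xi$ from Theorem \ref{Inverse} and put
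\[
B=\sum_{\xi\in\Xi}\frac{\xi\xi^T}{\Vert\xi\Vert^4}.
\]
By Theorem \ref{Inverse}.(i), $\Tr B\geq12M-C\sqrt{\delta M}>0$. By Theorem
\ref{Inverse}.(iii),
\[
\Tr(B^2)=\sum_{\xi\in\Xi}\frac{1}{\Vert\xi\Vert^4}
+\sum_{\xi\neq\xi'}\frac{(\xi\cdot\xi')^2}{\Vert\xi\Vert^4\Vert\xi'\Vert^4}
\leq\frac{\Tr B+C\sqrt{\delta M}}{(\lambda^*)^2}.
\]
Since $(\Tr B)^2\leq n\Tr(B^2)$ and $\mu^2\leq3M$, we get
\[
(\lambda^*)^2\leq\big(1+C\sqrt{\delta/M}\big)\frac{n}{12M}
\leq\big(1+C\sqrt{c_0}\,\eta\big)\frac{n}{4\mu^2}.
\]
For $c_0$ small enough this contradicts the hypothesis. \qed

\section{Relation with Minkowski's conjecture}\label{SecStable}

The {\em isotropic constant} of a convex body $P\subset\RR^n$ of volume $1$
is $(\det\Cov P)^{1/(2n)}$. Let $\kappa$ be the supremum of its square over
all centrally symmetric bodies in all dimensions. The cube shows that
$\kappa\geq1/12$. By \cite[Theorem 1.1]{KM},
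\begin{equation}\label{KMbound}
\kappa\leq\frac{8}{15\pi e}\,e^{2/\sqrt{10}}<0.1176.
\end{equation}

For a primitive sublattice $\Gamma\subset L$, write $L/\Gamma$ for the
orthogonal projection of $L$ along $\Gamma$. The product of the Voronoi cells
of $\Gamma$ and $L/\Gamma$ is a fundamental domain of $L$. Hence
\begin{equation}\label{Subadd}
M(L)\leq M(\Gamma)+M(L/\Gamma).
\end{equation}
The next lemma comes from \cite[Section 6]{RS}, and we recall the argument.

\begin{lemma}\label{Moment}
A stable lattice of dimension $n$ has $M\leq\kappa n$.
\end{lemma}
\proof We use induction on $n$. The stable lattices form a compact set, so we
may assume that $L$ maximizes $M$ on it.

If $L$ has a primitive sublattice $\Gamma\neq0,L$ of covolume $1$, then
$\Gamma$ and $L/\Gamma$ are stable, and \eqref{Subadd} applies.

Otherwise all nearby lattices of covolume $1$ are stable. The nearest lattice
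point is unique almost everywhere. So by dominated convergence the function
\[
A\mapsto M(AL)=\EE\min_{y\in L}\Vert A(X-y)\Vert^2
\]
has derivative $H\mapsto2\Tr(H\Cov X)$ at the identity. This derivative
vanishes on traceless $H$, so $\Cov X$ is scalar. Then $M/n$ is the square of
the isotropic constant of $V$. \qed

\medskip
{\bf Proof of Theorem \ref{Stable}}: (i) Apply Theorem \ref{NoShort}.(ii)
with $t=0.0096$. By Lemma \ref{Moment} and \eqref{KMbound},
\[
\mu^2/n\leq0.2352\,\big(1+e^{-0.48\pi^2}\big)+0.0096<0.247.
\]

(ii) By \cite[Theorem 1.1]{SW}, there are positive diagonal matrices $A_j$ of
determinant $1$ such that $A_jL$ converges to a stable lattice $L'$. These
matrices preserve the product of the coordinates. By the arithmetic-geometric
mean inequality, $\lambda^*(A_jL)\geq5$ for all $j$, and so
$\lambda^*(L')\geq5$.

By (i), $\mu(A_jL)<0.497\sqrt{n}$ for large $j$. Every translate of such an
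$A_jL$ therefore contains a point $x$ with
\[
|x_1\cdots x_n|\leq\big(\Vert x\Vert^2/n\big)^{n/2}\leq0.497^n.
\]
The same then holds for $L$.

(iii) Let $L$ be the ring of integers in its Minkowski embedding, scaled by
$D^{-1/(2n)}$. Its dual is the inverse different scaled by $D^{1/(2n)}$. So
$|\xi_1\cdots\xi_n|\geq D^{-1/2}\geq(25/n)^{n/2}$ for nonzero $\xi\in L^*$,
and (ii) applies. \qed

\begin{remark}
The number $5$ reflects the loss in \eqref{KMbound}. A computer-assisted
improvement, corresponding to $\kappa<0.0858$, is announced in
\cite[Section 5]{KM}. With that value and $t=0.048$, the same proof gives
Theorem \ref{Stable}.(i) for all stable lattices with $(\lambda^*)^2\geq2$.
\end{remark}

\section{Covering maxima}\label{SecMaxima}

We need three known facts.

First, by \cite{DSV} the lattice $LD_n$ can be scaled so that
$\mu^2=(n-1)/4$ and $(\det LD_n)^2=n-5$ for odd $n$, and so that
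$\mu^2=(n-2)^2/(4(n-3))$ and $(\det LD_n)^2=n-3$ for even $n$. In both cases
\begin{equation}\label{LD}
\Big(\frac{\Theta(LD_n)}{\Theta(\ZZ^n)}\Big)^2\geq\frac{(1-1/n)^n}{n}
\geq\frac{1}{3n}\qquad\mbox{for }n\geq6.
\end{equation}

Second, again by \cite{DSV}, the Delaunay polytope around a deep hole $c$ of
a covering maximum is eutactic. So there is a random vertex $y$ of that
polytope for which $Y=c-y$ satisfies $\EE\,YY^T=(\mu^2/n)I_n$. Note that
$Y\in V$.

Third, every lattice has a canonical filtration
$0=L_0\subset L_1\subset\dots\subset L_r=L$ by primitive sublattices
\cite{Gr}. Each quotient $L_i/L_{i-1}$ is a stable lattice, of some dimension
$n_i$, scaled by a factor $\sqrt{\alpha_i}$, and $\alpha_1<\dots<\alpha_r$.

\medskip
{\bf Proof of Theorem \ref{Maxima}}: (i) Theorem \ref{Stable}.(i) gives
$(\Theta(L)/\Theta(\ZZ^n))^2\leq0.988^n$. This is less than $1/(3n)$ for
$n\geq630$, so we conclude by \eqref{LD}.

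(ii) The hypothesis says that $\kappa=1/12$. Let $L$ be a covering maximum
with $\Theta(L)\geq\Theta(LD_n)$, scaled so that $\mu^2=n/4$. We must show
that $(\lambda^*)^2\leq1+C\log n/\sqrt{n}$, so we may assume
$\lambda^*\geq1$. Put $\ell=\log_2(3n)$. By \eqref{LD},
\begin{equation}\label{Slopes}
\sum_i n_i\log_2\alpha_i=\log_2(\det L)^2\leq\ell.
\end{equation}

The orthogonal projection of $V$ onto the span of $L_1$ lies in the Voronoi
cell of $L_1$. Projecting $Y$, and then using \eqref{AM} and Lemma
\ref{Moment}, we get
\[
n_1/4\leq\mu(L_1)^2\leq n_1\alpha_1/4.
\]
So $\alpha_i\geq1$ for all $i$.

The dual of $L/L_{r-1}$ is a sublattice of $L^*$. It has dimension $n_r$,
covolume $\alpha_r^{-n_r/2}$ and no nonzero vector shorter than $1$.
Minkowski's convex body theorem gives $\alpha_r\leq n_r$. If
$\alpha_r\geq2$, then $n_r\leq\ell$ by \eqref{Slopes}. In all cases
$\alpha_i\leq\ell$ for all $i$, and hence
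\[
\alpha_i-1\leq\alpha_i\log\alpha_i\leq\ell\log_2\alpha_i.
\]
Now \eqref{Subadd}, Lemma \ref{Moment} and \eqref{Slopes} give
\[
\delta=3M-\frac n4\leq\frac14\sum_in_i(\alpha_i-1)\leq\frac{\ell^2}{4}.
\]
Since $M\geq n/12$, we have $\delta/M\leq3\ell^2/n$.

If $\lambda^*=1$ there is nothing more to prove. Otherwise apply Theorem
\ref{NoShort}.(i) with $\eta=\min(1,(\lambda^*)^2-1)$. It gives
$c_0\eta^2\leq3\ell^2/n$, which for large $n$ is the required bound. \qed

\section{The retraction of the Erdahl cone}\label{SecRetract}

The cone $Erdahl(n)$ consists of the polynomials of degree at most $2$ that
are nonnegative on $\ZZ^n$. Its subset $Erdahl_{dp}(n)$ consists of those
whose zero set in $\ZZ^n$ is a Delaunay polyhedron, and in particular spans
$\RR^n$ affinely. In \cite[Section 4]{DS} a map $proj$ from $Erdahl(n)$ to
$Erdahl_{dp}(n)$ is constructed which is the identity on $Erdahl_{dp}(n)$.
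Conjecture 2 of that paper asserts that it is continuous.

\begin{proposition}
For $n\geq1$ there is no continuous retraction of $Erdahl(n)$ onto
$Erdahl_{dp}(n)$. In particular $proj$ is not continuous.
\end{proposition}
\proof The image of a continuous retraction of a Hausdorff space is closed,
so it suffices to show that $Erdahl_{dp}(n)$ is not closed. For integers
$j\geq1$, the polynomial $(x_1-j)(x_1-j-1)/j^2$ vanishes on the Delaunay
polyhedron $\{j,j+1\}\times\ZZ^{n-1}$ and is positive on the rest of $\ZZ^n$.
These polynomials converge to the constant $1$, which has no zero. \qed

\end{document}
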